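\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Half-open simplices and inequalities in Ehrhart theory]{Half-open simplices and\\ inequalities in Ehrhart theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stapledon used additive number theory to prove infinitely many linear inequalities for the $h^*$-polynomial of a lattice polytope, indexed by the vertices of a family of polyhedra. We give a short proof, which applies the Kemperman--Scherk theorem once in each half-open simplex of a triangulation of the boundary. The proof yields a stronger statement in which the polyhedra no longer appear. The same argument also gives Stapledon's inequalities for polytopes with an interior lattice point.
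\end{abstract}

\maketitle

\section{Introduction}

Let $P\subseteq\R^d$ be a lattice polytope of dimension $d$. By a theorem of Ehrhart \cite{Ehr}, the lattice points in its dilates are counted by a series of the form
\[
\sum_{m\ge0}|mP\cap\Z^d|\,t^m=\frac{h^*(t)}{(1-t)^{d+1}},
\]
where $h^*(t)=h^*_0+\cdots+h^*_dt^d$ is the \emph{$h^*$-polynomial} of $P$. A basic problem is to decide which polynomials arise in this way. Scott solved it for $d=2$ \cite{Sco}. In higher dimensions one looks for necessary conditions, and in particular for linear inequalities.

Stanley proved that $h^*_i\ge0$ \cite{StaDec}, and further inequalities were found by Betke and McMullen \cite{BM}, Hibi \cite{HibSome,HibLower} and Stanley \cite{StaHil}. Stapledon \cite{Sta09} organized and improved these using the polynomial $a(t)=a_0+\cdots+a_dt^d$ defined by
\begin{equation}\label{eq:a}
(1-t)\,a(t)=h^*(t)-t^{d+1}h^*(t^{-1}).
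\end{equation}
Thus $a_i=h^*_0+\cdots+h^*_i-h^*_d-\cdots-h^*_{d+1-i}$ and $a_i=a_{d-i}$. He showed that $a_1\le a_i$ for $1\le i\le d-1$.

In \cite{Sta16}, Stapledon obtained infinitely many new classes of inequalities from a theorem of Kemperman and Scherk on sumsets. For integers $0\le r\le r'$, let $Q(r,r')$ be the polyhedron of non-negative vectors $(x_0,\ldots,x_{r+r'})$ such that
\begin{enumerate}
\item[(i)] $x_i\ge1$ for $0\le i\le r$,
\item[(ii)] $x_i\ge\frac{r+1}{2i+1}$ for $r+1\le i\le\lfloor\frac{r+r'}{2}\rfloor$,
\item[(iii)] $x_i+\cdots+x_{2r-i}\ge2r-2i+1$ for $0\le i\le r-1$,
\item[(iv)] $x_i+\cdots+x_{r+r'-i}\ge r+1-2i\frac{r+1}{r+r'+1}$ for $r+1\le i<\frac{r+r'}{2}$.
\end{enumerate}
His main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.5]{Sta16}}]\label{thm:S}
Let $0\le r\le r'$ and $d\ge2r'+r+7$. For every vertex $(\lambda_0,\ldots,\lambda_{r+r'})$ of $Q(r,r')$,
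\[
\Big(\sum_{j=0}^{r+r'}\lambda_j-r\Big)a_1+\sum_{j=0}^ra_{j+2}\ \le\ a_{r'+3}+\sum_{j=0}^{r+r'}\lambda_ja_{r'+4+j}.
\]
\end{theorem}

The purpose of this paper is to give a short proof of Theorem~\ref{thm:S}. We deduce it from a statement that is both simpler and stronger.

\begin{theorem}\label{thm:main}
For every lattice polytope of dimension $d$ and all integers $p,q\ge0$ with $p+q\le d-1$,
\[
a_1+\cdots+a_p\ \le\ a_{q+1}+\cdots+a_{q+p}.
\]
\end{theorem}

As a consequence, Theorem~\ref{thm:S} holds for every non-negative vector satisfying (i). Conditions (ii)--(iv) are not needed.

\begin{example}
For $d=10$, the vector $(a_0,\ldots,a_{10})=(1,1,3,3,2,2,2,3,3,1,1)$ satisfies $a_1\le a_i$ for $1\le i\le9$. It also satisfies all the inequalities of Theorem~\ref{thm:S}, which in this dimension are
\begin{gather*}
a_1+a_2\le a_3+a_4,\qquad a_1+a_2\le a_4+a_5,\\
2a_1+a_2+a_3\le a_4+a_5+a_6+a_k\quad(k=5,6,7).
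\end{gather*}
However, $a_1+a_2+a_3=7>6=a_4+a_5+a_6$, so Theorem~\ref{thm:main} excludes it.
\end{example}

Inequalities of the shape in Theorem~\ref{thm:main}, with $h^*$ in place of $a$ and $p+q<\deg h^*$, were proved by Stanley for polytopes with the integer decomposition property \cite{StaHil}, and by Hofscheier, Katth\"an and Nill for spanning polytopes \cite{HKN}. Their proofs use the uniform position principle. Higashitani obtained related inequalities for simplices of prime volume from the Cauchy--Davenport theorem \cite{Hig}.

Our proof keeps the two main tools of \cite{Sta16}: the Kemperman--Scherk theorem, applied in the finite group of a simplex, and the unimodality of $h$-vectors of simplicial polytopes. The idea of combining them is Stapledon's. In his argument, a group element contributes a whole shifted $h$-polynomial to $a(t)$. He sorts the elements by two indices, proves a two-parameter family of sumset inequalities, and recombines these with fractional weights, which leads to $Q(r,r')$. We instead make the simplices half-open, so that an element contributes a single monomial in each simplex. This device is standard \cite{StaDec,KV}, and Bajo and Beck have applied it to $a(t)$ \cite{BB}. Our observation is that the exponent of the monomial satisfies a triangle inequality. One sumset inequality per simplex is then enough, and no weights are required.

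Now suppose that $P$ has an interior lattice point, and define $b(t)=\sum b_it^i$ by $h^*(t)=a(t)+tb(t)$. Put $\bar a_i=a_i-a_1$ and $\bar b_i=b_i-b_0$. The same method proves the following.

\begin{theorem}\label{thm:int}
Suppose that $P$ has an interior lattice point. Let $0\le p\le q$ and $0\le p'\le q'$ be integers with
\[
p'+q'\le p+q+1,\qquad d\ge p+2q+1,\qquad d\ge p'+2q',
\]
and set $n=\max(p+q',\,p'+q,\,p'+q')$. Then
\[
\sum_{i=1}^{p}\bar a_i+\sum_{i=0}^{p'-1}\bar b_i\ \le\ \sum_{i=q+1}^{q+p}\bar a_i+\sum_{i=q'}^{n-1}\bar b_i.
\]
\end{theorem}

This implies the three other families of inequalities in \cite{Sta16}, which we restate in terms of $\bar a_i$ and $\bar b_i$.

\begin{corollary}[{\cite[Theorem 1.17]{Sta16}}]\label{cor:S}
Suppose that $P$ has an interior lattice point, and let $0\le r\le r'$ and $0\le\alpha\le r+1$. Let $(\lambda_j)$ and $(\mu_j)$ be vertices of $Q(r,r')$. Let $(\lambda'_j)$ be a vertex of $Q(r-\alpha,r'-\alpha)$, or zero if $\alpha=r+1$.
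\begin{enumerate}
\item If $d\ge2r'+r+7$ and $\alpha\le r$, then
\[
\sum_{j=0}^r\bar a_{j+2}+\sum_{j=0}^{r-\alpha}\bar b_{j+1}\le\bar a_{r'+3}+\bar b_{r'+2-\alpha}+\sum_{j=0}^{r+r'}\big(\lambda_j\bar a_{r'+4+j}+\mu_j\bar b_{r'+3-\alpha+j}\big).
\]
\item If $d\ge2r'+r+6$ and $r>0$, then
\[
\sum_{j=0}^r(\bar a_{j+1}+\bar b_{j+1})\le\bar a_{r'+2}+\bar b_{r'+2}+\sum_{j=0}^{r+r'}\big(\lambda_j\bar a_{r'+3+j}+\mu_j\bar b_{r'+3+j}\big).
\]
\item If $d\ge2r'+r+\alpha+6$, then
\[
\sum_{j=0}^r\bar b_{j+1}\le\sum_{j=0}^{\alpha}\bar b_{r'+2+j}+\sum_{j=0}^{r+r'-2\alpha}\lambda'_j\bar a_{r'+\alpha+3+j}+\sum_{j=0}^{r+r'}\mu_j\bar b_{r'+\alpha+3+j}.
\]
\end{enumerate}
\end{corollary}

The paper is organized as follows. Section~\ref{sec:prelim} writes $a(t)$ as a sum over half-open simplices, Section~\ref{sec:add} contains the sumset argument, and Section~\ref{sec:proof} proves Theorems~\ref{thm:main} and~\ref{thm:S}. Sections~\ref{sec:decomp} and~\ref{sec:proof2} treat polytopes with an interior lattice point and are not needed for those two theorems. No result of \cite{Sta16} is used.

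\section{Preliminaries}\label{sec:prelim}

In this section we set up the standard description of $a(t)$ in terms of a triangulation of $\partial P$ (compare \cite{BM,Sta09,BB}). We place $P$ at height $1$ in $\R^{d+1}$ and identify a simplex with its set of vertices. The empty set counts as a face.

A polynomial $f=\sum_{i\in\Z}f_it^i$ is \emph{unimodal about $\gamma\in\frac12\Z$} if $f_i\le f_j$ whenever $|i-\gamma|\ge|j-\gamma|$. In other words, its coefficients are non-negative, symmetric about $\gamma$, and weakly increasing up to $\gamma$. We use three classical facts.
\begin{enumerate}
\item[(F1)] The lattice points in the interior of the cone over $P$, counted by height, have generating series $t^{d+1}h^*(t^{-1})/(1-t)^{d+1}$ (Ehrhart--Macdonald reciprocity; see \cite[Chapter 4]{BR}).
\item[(F2)] There is a triangulation $\cS$ of $\partial P$ with vertex set $\partial P\cap\Z^{d+1}$ that is isomorphic to the boundary complex of a simplicial $d$-polytope. One obtains it by pulling these lattice points in turn; see \cite{DRS,ES}.
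\item[(F3)] The $h$-polynomial of a simplicial $e$-polytope is unimodal about $e/2$ \cite{StaFaces}.
\end{enumerate}

Fix $\cS$ as in (F2). To each maximal face $G$ we assign a subset $R(G)\subseteq G$ so that
\begin{equation}\label{eq:part}
\text{each face $F$ satisfies $R(G)\subseteq F\subseteq G$ for exactly one maximal face $G$.}
\end{equation}
To do this, take any interior point $o$ of $P$ as origin of the affine span of $P$, so that the faces of $\cS$ span a complete fan. Choose a generic vector $y$, and let $R(G)$ be the set of vertices whose coefficient is negative when $y$ is written in the basis $G$. Let $w$ be in the relative interior of the cone over $F$. For small $\varepsilon>0$, the point $w+\varepsilon y$ is interior to exactly one maximal cone, and it is interior to the cone over $G$ if and only if $R(G)\subseteq F\subseteq G$. This proves \eqref{eq:part}.

For a lattice simplex $G$, let
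\[
N(G)=\Big\{v=\sum_{x\in G}v_x\,x\in\Z^{d+1}\ \Big|\ 0\le v_x<1\Big\}.
\]
This is a finite abelian group under addition of coefficients modulo $1$. Sums and negatives of its elements are always taken in this group. The \emph{support} of $v$ is $F(v)=\{x\mid v_x\neq0\}$, and the \emph{age} of $v$ is its height $u(v)=\sum v_x$. Note that $u(v)+u(-v)=|F(v)|$. Within a triangulation, $F(v)$, $u(v)$ and $-v$ do not depend on the face $G$ with $v\in N(G)$, and these faces are exactly the ones containing $F(v)$.

For a maximal face $G$ and $v\in N(G)$, let $\tilde v_x$ be the least real number congruent to $v_x$ modulo $1$ that is positive if $x\in R(G)$, and non-negative otherwise. Define
\[
u_G(v)=\sum_{x\in G}\tilde v_x=u(v)+|R(G)\smallsetminus F(v)|.
\]
Finally, the $h$-polynomial of the link of a face $F$ is
\[
h_F(t)=\sum_{F\subseteq E\in\cS}t^{|E|-|F|}(1-t)^{d-|E|}.
\]

\begin{lemma}\label{lem:a}
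We have
\[
a(t)=\sum_G\sum_{v\in N(G)}t^{u_G(v)},
\]
where $G$ runs over the maximal faces of $\cS$. The terms with a fixed $v$ add up to $t^{u(v)}h_{F(v)}(t)$, which is unimodal about $\frac12\big(d+u(v)-u(-v)\big)$.
\end{lemma}

\begin{proof}
By \eqref{eq:part}, the cone over $\partial P$ is the disjoint union of the half-open cones
\[
C_G=\sum_{x\in R(G)}\R_{>0}\,x+\sum_{x\in G\smallsetminus R(G)}\R_{\ge0}\,x .
\]
Each lattice point of $C_G$ is uniquely $\sum_{x\in G}(\tilde v_x+m_x)x$ with $v\in N(G)$ and $m_x\in\Z_{\ge0}$. Hence the lattice points in the cone over $\partial P$ have generating series $(1-t)^{-d}\sum_G\sum_vt^{u_G(v)}$. By (F1) and \eqref{eq:a}, this series also equals $(1-t)^{-d}a(t)$.

Now fix $v$ and put $F=F(v)$. By \eqref{eq:part}, the faces containing $F$ are partitioned into the intervals $[R(G)\cup F,\,G]$ with $G\supseteq F$. The binomial theorem then gives $h_F(t)=\sum_{G\supseteq F}t^{|R(G)\smallsetminus F|}$, so the terms with this $v$ add up to $t^{u(v)}h_F(t)$. The link of $F$ is the boundary complex of a simplicial polytope of dimension $d-|F|=d-u(v)-u(-v)$, and (F3) completes the proof.
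\end{proof}

\section{Half-open simplices and additive number theory}\label{sec:add}

Here we prove an inequality in each group $N(G)$. We need the theorem of Kemperman and Scherk, and we include its standard proof.

\begin{theorem}[\cite{Sch,Kem}]\label{thm:KS}
Finite subsets $A,B$ of an abelian group with $A\cap(-B)=\{0\}$ satisfy $|A+B|\ge|A|+|B|-1$.
\end{theorem}

\begin{proof}
We use induction on $|B|$, the case $B=\{0\}$ being clear. Take $z\neq0$ in $B$. Since $0\in A$ and $0\notin A+z$, there is $e\in A$ with $e+z\notin A$. Put $A'=A\cup(e+B)$ and $B'=\{y\in B\mid e+y\in A\}$. Then $0\in B'\subsetneq B$ and $|A'|+|B'|=|A|+|B|$. For $x\in B$ and $y\in B'$ we have $(e+x)+y=(e+y)+x\in A+B$. This sum vanishes only if $x=0$ and $e+y=0$, which forces $y=0$. Hence $A'+B'\subseteq A+B$ and $A'\cap(-B')=\{0\}$, and the induction hypothesis applies.
\end{proof}

Taking $A=X\cup\{0\}$ gives the form that we use:
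\begin{equation}\label{eq:KS}
\text{if $0\in B$ and $X\cap(-B)=\emptyset$, then }\ |X|\le|(X+B)\smallsetminus B|.
\end{equation}

For $v,w\in N(G)$ and $x\in G$, the number $\tilde v_x+w_x$ is congruent to $(v+w)_x$ modulo $1$. It is non-negative, and it is positive if $x\in R(G)$. It is therefore at least $\widetilde{(v+w)}_x$. Summing over $x$, we obtain the triangle inequality
\begin{equation}\label{eq:tri}
u(v+w)\ \le\ u_G(v+w)\ \le\ u_G(v)+u(w).
\end{equation}

Fix integers $0\le p\le q$. Call $v$ \emph{short} if $u(v)\le q$ and $u(-v)\le q$, and \emph{long} otherwise. This distinction does not depend on $G$, and $0$ is short.

\begin{lemma}\label{lem:key}
In each $N(G)$, the number of long elements with $u_G\le p$ is at most the number of long elements with $q<u_G\le q+p$.
\end{lemma}

\begin{proof}
Let $X=\{v\in N(G)\mid v\text{ is long},\ u_G(v)\le p\}$ and $B=\{w\in N(G)\mid u(w)\le q\}$. An element $v\in X$ is long and has $u(v)\le p\le q$, so $u(-v)>q$. Thus $X\cap(-B)=\emptyset$, and \eqref{eq:KS} applies. Every $z\in(X+B)\smallsetminus B$ has $u(z)>q$, so it is long, and \eqref{eq:tri} gives $q<u_G(z)\le p+q$.
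\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:S}}\label{sec:proof}

Lemma~\ref{lem:key} handles the long elements. The short ones are handled by the following observation.

\begin{lemma}\label{lem:uni}
Let $0\le p\le q$. If $f$ is unimodal about $\gamma$ and $2\gamma\ge p+q+1$, then $f_1+\cdots+f_p\le f_{q+1}+\cdots+f_{q+p}$.
\end{lemma}

\begin{proof}
For $1\le i\le p$, put $j=p+q+1-i$. Then $i<j$ and $i+j\le2\gamma$, so $f_i\le f_j$. Now sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\sigma(k)=a_1+\cdots+a_k$ and $s=d-1-p-q$. Since $a_i=a_{d-i}$, we have $\sigma(p+q)=\sigma(d-1)-\sigma(s)$. The desired inequality is therefore equivalent to
\[
\sigma(p)+\sigma(q)+\sigma(s)\le\sigma(d-1),
\]
which is symmetric in $p,q,s$. So we may assume that $p\le q\le s$, and hence that $d\ge p+2q+1$.

The inequality is linear in $a(t)$, so we may check it separately on parts of the sum in Lemma~\ref{lem:a}. For each $G$, the sum of $t^{u_G(v)}$ over the long $v\in N(G)$ satisfies it by Lemma~\ref{lem:key}. For each short $v$, the sum of $t^{u_G(v)}$ over $G\supseteq F(v)$ is unimodal about $\gamma$, where
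\[
2\gamma=d+u(v)-u(-v)\ge d-q\ge p+q+1,
\]
so it satisfies the inequality by Lemma~\ref{lem:uni}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
Theorem~\ref{thm:main} with $p=1$ shows that $\bar a_i=a_i-a_1\ge0$ for $1\le i\le d-1$. Now take $p=r+2$ and $q=r'+2$, and subtract $pa_1$ from both sides. This gives the first inequality in
\[
\sum_{j=0}^r\bar a_{j+2}\ \le\ \bar a_{r'+3}+\sum_{j=0}^{r}\bar a_{r'+4+j}\ \le\ \bar a_{r'+3}+\sum_{j=0}^{r+r'}\lambda_j\bar a_{r'+4+j}.
\]
The second holds because $\lambda_j\ge1$ for $j\le r$, all $\lambda_j$ are non-negative, and $2r'+r+4\le d-1$. Substituting $\bar a_i=a_i-a_1$ gives the theorem.
\end{proof}

\section{Decomposing the $h^*$-polynomial}\label{sec:decomp}

From now on $P$ has an interior lattice point $o$. In this section we extend Lemma~\ref{lem:a} to the polynomial $c(t)=h^*(t)-a(t)=tb(t)$, whose coefficients are $c_i=b_{i-1}$.

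Following Hibi \cite{HibLower}, cone $\cS$ over $o$, and then perform stellar subdivisions at the other interior lattice points in turn. The result is a triangulation $\cT$ of $P$ that restricts to $\cS$ and has every lattice point of $P$ as a vertex. For $F\in\cT$, put
\[
H_F(t)=\sum_{F\subseteq E\in\cT}t^{|E|-|F|}(1-t)^{d+1-|E|},
\]
and set $h_F=0$ if $F\notin\cS$. The next lemma is Hibi's argument for $F=\emptyset$, applied to an arbitrary face.

\begin{lemma}\label{lem:H}
For every $F\in\cT$, the polynomial $H_F-h_F$ is unimodal about $\frac12(d+1-|F|)$.
\end{lemma}

\begin{proof}
We prove this at every stage of the construction. Adding a second cone over $\cS$ produces an iterated stellar subdivision of the boundary of a bipyramid, which is the boundary complex of a simplicial $(d+1)$-polytope \cite{ES}. The link of a face $F\notin\cS$ is unaffected, so for such faces the claim follows from (F3).

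Let $F\in\cS$. Initially $H_F=h_F$. Suppose that we subdivide at a point $z$ in the relative interior of a face $E\notin\cS$. The link of $F$ changes only if $E\cup F$ is a face. In that case, put $D=E\smallsetminus F$ and $k=|D|\ge1$. For each $K$ in the link of $E\cup F$, the face $D\cup K$ of the link of $F$ is replaced by the faces $\{z\}\cup D'\cup K$ with $D'\subsetneq D$. Hence $H_F$ increases by
\[
\Big(\sum_{D'\subsetneq D}t^{|D'|+1}(1-t)^{k-|D'|-1}-t^k\Big)H_{E\cup F}=(t+\cdots+t^{k-1})H_{E\cup F}.
\]
The two factors on the right are unimodal about $\frac k2$ and $\frac12(d+1-|F|-k)$. A product of polynomials unimodal about $\gamma$ and $\gamma'$ is unimodal about $\gamma+\gamma'$ \cite[Proposition 1]{StaLog}, and the claim follows.
\end{proof}

\begin{remark}
For $F\in\cS$, the polynomial $H_F$ itself need not be symmetric. A boundary vertex of a triangulated polygon that lies in three triangles has $H_F=1+2t$. This is why we split off $h_F$, departing from \cite[Lemma 5.3]{Sta16}.
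\end{remark}

Each maximal face $G'$ of $\cS$ lies in exactly one maximal face $G$ of $\cT$, and each maximal face of $\cT$ contains at most one such $G'$.

\begin{lemma}\label{lem:R}
There are subsets $R(G)\subseteq G$, for the maximal faces $G$ of $\cT$, such that \eqref{eq:part} holds for $\cT$, and $R(G)=R(G')$ whenever $G$ contains a maximal face $G'$ of $\cS$.
\end{lemma}

\begin{proof}
The half-open cones $C_{G'}+\R_{\ge0}\,o$ partition the cone over $P$, and we subdivide each of them separately. Fix $G'$. Choose a generic $y=\sum_{x\in G'}y_xx+\delta o$ in $\R^{d+1}$, with $y_x<0$ exactly for $x\in R(G')$ and with $\delta>0$. For each maximal $G\in\cT$ in the convex hull of $G'\cup\{o\}$, let $R(G)$ be the set of vertices whose coefficient is negative when $y$ is written in the basis $G$.

A point $w$ lies in $C_G$ if and only if $w+\varepsilon y$ is interior to the cone over $G$ for all small $\varepsilon>0$. The same test, for the cone over $G'\cup\{o\}$, defines $C_{G'}+\R_{\ge0}\,o$. So the cones $C_G$ partition $C_{G'}+\R_{\ge0}\,o$, and this proves \eqref{eq:part}. If $G=G'\cup\{z\}$, then $z$ and $o$ lie on the same side of the span of $G'$. Hence $R(G)=R(G')$ provided that $\delta$ is small enough.
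\end{proof}

Define $u_G$ using these sets, so that \eqref{eq:tri} still holds. Let $N^a(G)$ be the subgroup $N(G')$ if $G$ contains a maximal face $G'$ of $\cS$, and let it be empty otherwise. Put $N^c(G)=N(G)\smallsetminus N^a(G)$.

\begin{lemma}\label{lem:c}
With $G$ running over the maximal faces of $\cT$,
\[
a(t)=\sum_G\sum_{v\in N^a(G)}t^{u_G(v)},\qquad c(t)=\sum_G\sum_{v\in N^c(G)}t^{u_G(v)}.
\]
The terms with a fixed $v$ add up to a polynomial that is unimodal about $\frac12(d+u(v)-u(-v))$ in the first sum, and about $\frac12(d+1+u(v)-u(-v))$ in the second. Only $v=0$ contributes to $c_1$.
\end{lemma}

\begin{proof}
The statements about $a(t)$ follow from Lemmas~\ref{lem:a} and~\ref{lem:R}. The counting in the proof of Lemma~\ref{lem:a}, applied to $\cT$, shows that $h^*(t)=\sum_G\sum_{v\in N(G)}t^{u_G(v)}$, and that the terms with a fixed $v$ add up to $t^{u(v)}H_{F(v)}$. Subtracting gives the formula for $c(t)$, in which $v$ contributes $t^{u(v)}(H_{F(v)}-h_{F(v)})$. Now apply Lemma~\ref{lem:H}. Finally, $u(v)\ge2$ for $v\ne0$, since an element of age $1$ would be a lattice point of $P$ that is not a vertex of $\cT$.
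\end{proof}

In particular, the contribution $f$ of any $v$ to $c(t)$ satisfies
\begin{equation}\label{eq:low}
f_1\le f_i\qquad(1\le i\le d),
\end{equation}
because either $f_1=0$ or $f$ is unimodal about $\frac{d+1}2$. Summing over $v$ shows that $\bar b_i\ge0$ for $0\le i\le d-1$.

\section{Proof of Theorem~\ref{thm:int} and Corollary~\ref{cor:S}}\label{sec:proof2}

We repeat the argument of Sections~\ref{sec:add} and~\ref{sec:proof}, with separate thresholds for $N^a(G)$ and $N^c(G)$.

\begin{proof}[Proof of Theorem~\ref{thm:int}]
The inequality to be proved is
\begin{equation}\label{eq:goal}
\sum_{i=1}^pa_i+\sum_{i=1}^{p'}c_i+(n-p'-q')c_1\ \le\ \sum_{i=q+1}^{q+p}a_i+\sum_{i=q'+1}^{n}c_i.
\end{equation}
Since $p,p'\le d/3$ and $q,q'\le d/2$, we have $n\le d$. For each maximal $G$, let
\[
B=\{w\in N^a(G)\mid u(w)\le q\}\cup\{w\in N^c(G)\mid u(w)\le q'\}.
\]
Call $v\in N(G)$ \emph{short} if $v\in B\cap(-B)$, and \emph{long} otherwise. Both $N^a(G)$ and $N^c(G)$ are closed under negation. So within either sum of Lemma~\ref{lem:c}, whether $v$ is short does not depend on $G$.

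The contribution of a short $v$ to $a(t)$ satisfies the inequality of Theorem~\ref{thm:main}, by Lemma~\ref{lem:uni} as before. The contribution $f$ of a short $v$ to $c(t)$ is unimodal about $\gamma$, where $2\gamma\ge d+1-q'\ge p'+q'+1$. Lemma~\ref{lem:uni} and \eqref{eq:low} then give
\[
f_1+\cdots+f_{p'}+(n-p'-q')f_1\le f_{q'+1}+\cdots+f_n.
\]
Thus the short elements satisfy \eqref{eq:goal}.

Long elements are non-zero, so they do not contribute to $c_1$. Fix $G$. Let $X$ consist of the long $v\in N^a(G)$ with $u_G(v)\le p$ and the long $v\in N^c(G)$ with $u_G(v)\le p'$. The long elements of $N(G)$ contribute exactly $|X|$ to the left side of \eqref{eq:goal}. We have $X\subseteq B$, and hence $X\cap(-B)=\emptyset$. By \eqref{eq:KS}, it suffices to show that every $z=v+w\notin B$ with $v\in X$ and $w\in B$ is counted on the right side of \eqref{eq:goal}. Such a $z$ is long, and there are two cases.

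If $z\in N^c(G)$, then $v$ and $w$ do not both lie in $N^a(G)$. So $q'<u_G(z)\le n$ by \eqref{eq:tri}.

If $z\in N^a(G)$, then $u_G(z)>q$. Write $G=G'\cup\{x\}$ with $G'\in\cS$. Since $z_x=0$, the sum $v_x+w_x$ is $0$ or $1$. If it is $0$, then $v,w\in N^a(G)$, and \eqref{eq:tri} gives $u_G(z)\le p+q$. If it is $1$, then $v,w\in N^c(G)$. As $x\notin R(G)$, we have $\tilde z_x=0$ and $\tilde v_x+w_x=1$, so the upper bound in \eqref{eq:tri} improves by $1$. Hence $u_G(z)\le p'+q'-1\le p+q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:S}]
The numbers $\bar a_i$ and $\bar b_i$ are non-negative for $1\le i\le d-1$, and all indices in the corollary lie in this range. By condition (i), it therefore suffices to treat the case in which $\lambda_j=\mu_j=1$ for $j\le r$, $\lambda'_j=1$ for $j\le r-\alpha$, and all other entries are zero.

Part (1) is then Theorem~\ref{thm:int} with
\[
(p,q,p',q')=(r+2,\ r'+2,\ r+2-\alpha,\ r'+2-\alpha),\qquad n=r+r'+4-\alpha.
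\]
For the other two parts, take
\[
(p,q,p',q')=(r+1-\alpha,\ r'+2+\alpha,\ r+2,\ r'+2),\qquad n=r+r'+4+\alpha.
\]
The hypotheses of Theorem~\ref{thm:int} hold when $d\ge2r'+r+\alpha+6$, and we obtain
\[
\sum_{i=1}^{r+1-\alpha}\bar a_i+\sum_{i=1}^{r+1}\bar b_i\ \le\ \sum_{i=r'+\alpha+3}^{r+r'+3}\bar a_i+\sum_{i=r'+2}^{r+r'+\alpha+3}\bar b_i .
\]
Dropping the first sum gives (3). Setting $\alpha=0$ and adding $\bar a_{r'+2}\ge0$ to the right side gives (2).
\end{proof}

\end{document}
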